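# Geodesic deviation and an optimal Mattig bound in hybrid metric-Palatini gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The null geodesic deviation equation (GDE) determines the observer area-distance $r_0(z)$. In hybrid metric-Palatini gravity it has been integrated for individual models. We bound its solutions for all ghost-free models at once. For $R+f(\mathcal R)$ gravity, with matter obeying the null energy condition, we find in closed form how long a converging light beam can take to shrink by a given factor. This bound holds in every space-time and is optimal over all scalar potentials. In a homogeneous and isotropic universe it gives an explicit Mattig inequality at every redshift, including dust, radiation and curvature. When the present value of $df/d\mathcal R$ tends to zero, the area-distance at low redshift can exceed its $\Lambda$CDM value by the factor $1+3e^{-4}\simeq1.055$, and by no more. We also find the optimal focusing bound for general $f(R,\mathcal R)$, and prove that the maximum of $r_0(z)$, previously seen numerically, occurs in every flat or open ghost-free big-bang model with dust.

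## 1 Introduction

In general relativity (GR), curvature is measured through the relative motion of nearby geodesics, which obeys the geodesic deviation equation. Applied to light rays in a Friedmann-Lemaître-Robertson-Walker (FLRW) universe, the GDE gives the area-distance and, for dust, the Mattig relation [1,2]. It also gives inequalities. If dark energy satisfies the null energy condition (NEC), distances cannot exceed those of the $\Lambda$CDM model with the same present expansion rate and matter density [3,4]. This statement is useful because it covers every dark energy potential.

In modified gravity the NEC no longer forces light to focus, and these inequalities fail. Hybrid metric-Palatini gravity adds a function of the Palatini curvature $\mathcal R$ to the Einstein-Hilbert Lagrangian [5], and its generalization allows any $f(R,\mathcal R)$ [6]. Following the treatment of metric $f(R)$ gravity in [7], Golsanamlou, Atazadeh and Mousavi [8] studied the GDE of these theories in FLRW space-time. They wrote the modified Mattig relation as a differential equation and integrated it numerically in two cases. Both cases showed a maximum of $r_0(z)$. The range of distances that the theory allows was left open.

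Related questions have been studied for scalar-tensor gravity. The theory can be reconstructed from distance data, subject to positivity of energy [9], and Solar System tests restrict its present equation of state [10]. Recent comparisons with observations use specified couplings and potentials [11]. A potential-independent bound is known for the different problem of coupled dark matter [12]. There are also focusing theorems for non-minimally coupled scalars of bounded amplitude [13] and for metric $f(R)$ gravity [14]. To our knowledge, no optimal bound on the area-distance of the hybrid theory has been given.

Our aim is to supply such a bound without choosing $f$. We treat the scalar degree of freedom as a control that tries to delay focusing, and we solve the resulting control problem exactly. The proof uses the standard verification method of dynamic programming [15]. The new ingredients are an explicit value function and a transformation that brings matter and spatial curvature into the same problem.

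The paper is organized as follows. In section 2 we derive the optimal focusing bound and the modified Mattig relation for $R+f(\mathcal R)$ gravity. In section 3 we treat $f(R,\mathcal R)$ gravity in its scalar-tensor representation. Section 4 contains the conclusions.

## 2 Field equations in hybrid metric-Palatini gravity

The action is
$$S=\frac1{2\kappa^2}\int d^4x\sqrt{-g}\,[R+f(\mathcal R)]+S_m .$$
With $F=df/d\mathcal R$, the metric and connection equations give [5]
$$G_{\mu\nu}+F\mathcal R_{\mu\nu}-\tfrac12fg_{\mu\nu}=\kappa^2T_{\mu\nu},\tag{1}$$
$$\mathcal R_{\mu\nu}=R_{\mu\nu}+\frac{3}{2F^2}\partial_\mu F\partial_\nu F-\frac1F\Big(\nabla_\mu\nabla_\nu+\tfrac12g_{\mu\nu}\Box\Big)F .\tag{2}$$
The equivalent scalar-tensor action is
$$S=\frac1{2\kappa^2}\int d^4x\sqrt{-g}\Big[\phi R+\frac{3}{2F}(\partial F)^2-V\Big]+S_m,\qquad \phi=1+F,\tag{3}$$
where $V(F)=F\mathcal R-f$. Our upper bounds hold for every $f$ and every $V$. Statements of optimality refer to the class of all smooth potentials $V$, whose Legendre transforms $f$ may have several branches.

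In the Einstein frame $\phi g_{\mu\nu}$, the scalar kinetic term is $3(\partial F)^2/(2F\phi^2)$. The graviton and the scalar therefore have positive energy exactly when $-1<F<0$. We assume this and write
$$F=-\tanh^2\psi,\qquad \phi=\cosh^{-2}\psi,\qquad \psi>0 .$$
If the scalar is light, the Cassini measurement [16] restricts the present value $|F_0|$ to a few times $10^{-5}$. The limit $\psi_0\to0$ is thus of special interest. We do not require $F$ to be small at other times.

### 2.1 Geodesic deviation equation in $R+f(\mathcal R)$ gravity

Consider a twist-free beam of null geodesics in any space-time, with tangent $k^\mu$ and affine parameter $\nu$. Let $\eta^2$ be its cross-sectional area, with $\eta(0)=1$, and let $\sigma^2=\sigma_{\mu\nu}\sigma^{\mu\nu}\ge0$ be its squared shear. The trace of the GDE is the Raychaudhuri equation [17]
$$\eta_{\nu\nu}=-\tfrac12(R_{kk}+\sigma^2)\eta ,\tag{4}$$
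where $R_{kk}=R_{\mu\nu}k^\mu k^\nu$ and the subscripts on $\eta$ denote derivatives. Contracting (1) and (2) with $k^\mu k^\nu$ gives
$$\phi R_{kk}=\kappa^2T_{kk}+\phi_{\nu\nu}-\frac{3F_\nu^2}{2F}.\tag{5}$$
We define
$$\chi=\int_0^\nu\frac{d\nu}{\eta^2},\qquad Y=\frac1\eta,\qquad w=Y\sqrt{\frac{\phi_0}{\phi}},\qquad h=\frac{w'}w ,$$
where a prime denotes $d/d\chi$. Then $Y''/Y=-\eta^3\eta_{\nu\nu}$ and $\eta^4\phi_{\nu\nu}=\phi''+2Y'\phi'/Y$. Equations (4) and (5) become
$$\frac{w''}{w}=\frac{3\phi'^2}{4\phi^2}-\frac{3F'^2}{4F\phi}+\frac{\eta^4}{2}\Big(\sigma^2+\frac{\kappa^2T_{kk}}{\phi}\Big).\tag{6}$$
This is the Einstein-frame focusing equation. Its first two terms add up to $3\psi'^2$. Under the NEC we therefore have
$$w''\ge3\psi'^2w,\qquad Y=w\,\frac{\cosh\psi_0}{\cosh\psi},\qquad w(0)=1 .\tag{7}$$
We assume $h_0=w'(0)>0$, so that the beam initially converges in the Einstein frame. By convexity, $h>0$ throughout.

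In GR one has $Y=w$, and hence $h_0\chi\le Y-1$. In the hybrid theory, raising $\psi$ lowers $Y$ but also raises $w''$. The function constructed next describes the best balance between these two effects.

### 2.2 The envelope function

For $0<x<1$, define
$$\psi_x=\operatorname{artanh}x,\qquad m=1+x+\frac4x,\qquad \Delta=\sqrt{m^2-12},\qquad q_\pm=\frac{m\pm\Delta}2,$$
$$b(s)=\frac{(x-q_-)e^{q_+s}+(q_+-x)e^{q_-s}}{\Delta}.$$
The function $q=b_s/b$ satisfies
$$q_s=Q\equiv mq-q^2-3=(q_+-q)(q-q_-),\qquad q(0)=x,\qquad Q(0)=1+x .$$
Thus $q$ increases from $x$ towards $q_+$. For $0\le\psi\le\psi_x$ we put $s=\psi_x-\psi$ and
$$\boxed{\;N=\ln\frac{b(s)\cosh\psi}{\cosh\psi_x},\qquad \mathcal G=\frac{q^2}{Q}\;}\tag{8}$$
We show that (8) defines a function $\mathcal G(\psi,N)$, and we compute its derivatives.

Let $n=\partial N/\partial x$ at fixed $\psi$. Since $N_s=q-\tanh\psi$, we have $n_s=\partial q/\partial x$. Differentiating $q_s=Q$ with respect to $x$ gives
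$$n_{ss}=(m-2q)n_s+m_xq,\qquad m_x=1-\frac4{x^2}<0 .$$
At $\psi=\psi_x$ we have $N=N_s=0$ and $q=x$. Differentiating these conditions gives $n(0)=0$ and $n_s(0)=(2-x)/(1-x)$. The solution is
$$n=-\frac{m_x}{\Delta^2}\big[2q+(mq-6)(\gamma-s)\big],\qquad \gamma=\frac{2x}{(1-x)(2+x)} .\tag{9}$$
To check this, note that (9) gives $n_s=-m_x\Delta^{-2}[q(m-2q)+mQ(\gamma-s)]$. The differential equation then follows from $(m-2q)^2+4Q=\Delta^2$, and $n(0)=0$ follows from $mx-6=-2x/\gamma$. The two expressions also give
$$(mq-6)n_s-mQn=m_xq^2,\tag{10}$$
which at $s=0$ yields the required initial slope.

Now $s\le\psi_x\le x/(1-x^2)\le\gamma$ and $m-6/q\ge-2/\gamma$. The bracket in (9) is therefore at least $2qs/\gamma$, so $n>0$ for $s>0$. Moreover, $N\to0$ as $x\to\tanh\psi$; for $\psi=0$ this is shown in (13) below. As $x\to1$ we have $N\to\infty$, because $q_+>5$ and the coefficient of $e^{q_+s}$ has a positive limit. Hence $\mathcal G(\psi,N)$ is well defined and smooth for $\psi\ge0$, $N>0$. It extends continuously to $N=0$, with
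$$\mathcal G(\psi,0)=\frac{\tanh^2\psi}{1+\tanh\psi}.\tag{11}$$

Differentiating $1/\mathcal G=m/q-1-3/q^2$ with respect to $x$ and using (10) gives $\partial\mathcal G/\partial x=m\mathcal Gn/q$. At fixed $x$, we have
$$\frac{d\mathcal G}{ds}=2q-(m-2q)\mathcal G=m\mathcal G-\frac{6\mathcal G}q .$$
By the chain rule this also equals $-\mathcal G_\psi+(q-\tanh\psi)\mathcal G_N$. We obtain the two basic identities
$$\mathcal G_N=\frac{m\mathcal G}{q}=1+\mathcal G+\frac{3\mathcal G}{q^2},\qquad \mathcal G_\psi+\mathcal G_N\tanh\psi=\frac{6\mathcal G}q .\tag{12}$$
In particular, $\mathcal G$ increases with $N$ and is unbounded. We need three further properties, which are conveniently derived with $j=mq-3=b_{ss}/b$.

*Small $N$.* Put $\psi=0$ and $\tau=ms$. Then $j_\tau=j-(j+3)^2/m^2$ and $j(0)=1+x+x^2$. As $x\to0$, the endpoint $m\psi_x$ tends to $4$ and $j\to e^\tau$ uniformly. Therefore
$$m^2N=\int_0^{m\psi_x}(j+3)\,d\tau-m^2\ln\cosh\psi_x\to e^4+3,\qquad m^2\mathcal G\to\frac{(e^4+3)^2}{e^4},\tag{13}$$
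and
$$\lim_{N\to0}\frac{\mathcal G(0,N)}{N}=1+3e^{-4}.\tag{14}$$

*An elementary majorant.* Equation (12) can be written $\partial_N\ln(1+\mathcal G)=1+3/j$. At $\psi=0$, the formula for $b$ and the relation $(q_+-x)(x-q_-)=1+x$ give
$$\frac1j\le\frac1{q_+^2}+\frac{e^{-\Delta\psi_x}}{1+x}.$$
Since $\Delta>4/x$, comparison of power series gives $\Delta\psi_x\ge4-\ln(1-x^2)$. Put $q_*=3+\sqrt6$. From $m\ge6+3(1-x)/x$ and $q_-\le3-\sqrt6$ we get
$$q_+\ge q_*+\frac{3(1-x)}x\ge\frac{q_*}{\sqrt x}.$$
Thus $1/j\le x/q_*^2+(1-x)e^{-4}\le1/q_*^2$. Integration gives
$$1+\mathcal G(0,\ln Y)\le Y^{\,6-2\sqrt6}.\tag{15}$$
The exponent cannot be lowered, since $j\to q_*^2$ as $x\to1$. It corresponds to the equation of state $-1.07$ familiar from power-law solutions of metric $f(R)$ gravity [18].

*Dependence on $\psi$.* We have $j>1$ and $\mathcal G/q=\sqrt{\mathcal G(1+\mathcal G)/j}$. The second identity in (12) therefore implies
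$$\operatorname{arsinh}\sqrt{\mathcal G(\psi,N)}\le\operatorname{arsinh}\sqrt{\mathcal G(0,N)}+3\psi .$$
This controls the approach to the limit $\psi_0\to0$.

### 2.3 GDE for null vector fields: the optimal focusing bound

Suppose that (7) holds and $Y\le Y_1$ on $0\le\chi\le\chi_1$. For $\epsilon>0$, put $N(\chi)=\epsilon+\ln(Y_1/Y)>0$. Then
$$N'=\psi'\tanh\psi-h,\qquad h'\ge3\psi'^2-h^2 .$$
Evaluate $\mathcal G$ and $q$ at $(\psi(\chi),N(\chi))$. The identities (12) give
$$\frac{d}{d\chi}\Big(\chi+\frac{\mathcal G}{h}\Big)\le1+\frac{6\mathcal G\psi'}{qh}-\mathcal G_N-\frac{3\mathcal G\psi'^2}{h^2}+\mathcal G=-3\mathcal G\Big(\frac{\psi'}h-\frac1q\Big)^2\le0 .\tag{16}$$
Integrating, dropping the positive final value of $\mathcal G/h$, and letting $\epsilon\to0$, we find
$$h_0\chi_1\le\mathcal G(\psi_0,\ln Y_1).\tag{17}$$
Only (7) has been used. If $\psi$ is allowed to pass through zero, the same argument applies to $|\psi|$.

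We now show that (17) cannot be improved. For a positive function $c(\psi)$ on $\psi\ge\psi_0$, define $w$, $h$ and $\chi$ by
$$\frac{d\ln w}{d\psi}=c,\qquad \frac{d\ln h}{d\psi}=\frac3c-c,\qquad \frac{d\chi}{d\psi}=\frac ch .\tag{18}$$
These give $w''=3\psi'^2w$ and $d\ln Y/d\psi=c-\tanh\psi$. Choose $x$ so that $N=\ln Y_1$ at $\psi_0$. Take $c=q$ up to $\psi_x$, and $c=\tanh\psi$ afterwards.

On the first piece, $Y$ increases to $Y_1$ and $\chi+\mathcal G/h$ is constant by the computation in (16). On the second piece, $Y=Y_1$ and $h\propto\sinh^3\psi/\cosh\psi$. The length of the second piece is
$$\frac{\sinh^3\psi_x}{h(\psi_x)\cosh\psi_x}\int_{\psi_x}^\infty\frac{d\psi}{\sinh^2\psi}=\frac{x^2}{(1+x)\,h(\psi_x)} .\tag{19}$$
By (11), the total length is exactly $\mathcal G(\psi_0,\ln Y_1)/h_0$.

Now start from a slightly smaller $Y_1$, stop at a large finite $\psi$, and replace $c$ by a nearby smooth function with $c>\tanh\psi$. This changes the length arbitrarily little and makes $Y$ strictly increasing.

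Regard $a=1/Y$ as the scale factor of a flat FLRW metric, with $\chi$ the conformal look-back time. A past-directed plane beam then has $\eta=a$ and $\sigma=0$. Since $F$ is strictly monotonic, we can follow the reconstruction method of [9] and define $V(F)$ through the Friedmann equation
$$3\phi\Big(H^2+\frac K{a^2}\Big)+3H\dot F+\frac{3\dot F^2}{4F}=\kappa^2\rho+\frac V2 ,\tag{20}$$
here with $K=\rho=0$. Equation (6) supplies the other independent metric equation. The scalar equation follows from the Bianchi identity, because $\dot F\neq0$. We have proved the following.

**Theorem 1.** *Consider a twist-free null beam in any solution of $R+f(\mathcal R)$ gravity with $-1<F<0$, $T_{kk}\ge0$ and $h_0>0$. If $\eta\ge1/Y_1$ for $0\le\nu\le\nu_1$, then*
$$h_0\int_0^{\nu_1}\frac{d\nu}{\eta^2}\le\mathcal G(\psi_0,\ln Y_1).$$
*For every $\psi_0>0$ and $Y_1>1$, the right-hand side is the supremum of the left-hand side over all potentials and solutions. It is approached by expanding flat vacuum FLRW universes.*

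The sign of $F$ is essential. For $F=\tan^2\alpha>0$, the vacuum equation is $h'=-3\alpha'^2-h^2$. A short burst of $\alpha'$ can then bring $h$ arbitrarily close to zero while hardly changing $\alpha$ or $Y$, so no bound exists.

### 2.4 The modified Mattig relation

Consider an expanding FLRW universe with spatial curvature $K$ and $a_0=1$. Along a past light ray, $d\nu=a^2d\chi$, where $\chi$ is the comoving distance. The null GDE has the solution [1]
$$r_0(z)=\frac{|S_K(\chi)|}{1+z},\qquad S_K''=-KS_K,\quad S_K(0)=0,\quad S_K'(0)=1 .$$
The scale factor obeys (4) with $\sigma^2$ replaced by $-2K/a^4$. With $Y=1+z$, equation (6) becomes
$$\frac{w''}w=3\psi'^2+\frac{\kappa^2a^2(\rho+P)}{2\phi}-K .\tag{21}$$
The initial rate is $h_0=\tilde H_0\equiv H_0+\dot\phi_0/(2\phi_0)$, which equals $H_0$ if $\dot F_0=0$. We assume $\tilde H_0>0$ and use units with $\tilde H_0=1$.

Let the matter consist of dust, radiation and any further components obeying the NEC. Define
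$$\Omega_m=\tfrac13\kappa^2\rho_{m0},\qquad\Omega_r=\tfrac13\kappa^2\rho_{r0},\qquad\Omega_K=-K,\qquad\Omega_\Lambda=1-\Omega_m-\Omega_r-\Omega_K,$$
$$E(W)^2=\Omega_mW^3+\Omega_rW^4+\Omega_KW^2+\Omega_\Lambda,\qquad M(W)=\tfrac32\Omega_mW+2\Omega_rW^2+\Omega_K .$$
We assume $M(1)\ge0$. This includes all flat and open universes, and closed ones with $|\Omega_K|\le\frac32\Omega_m+2\Omega_r$.

The reference $\Lambda$CDM model has redshift $\bar z$ at distance $\chi$. The function $W=1+\bar z$ obeys $W'=E(W)$ and $W''=M(W)W$, with $W(0)=1$. We call its area-distance $r_\Lambda(\bar z)$. For $\Omega_r=\Omega_\Lambda=0$, this is Mattig's formula.

Since $\phi\le1$, we have $Y/\phi=w/\sqrt{\phi\phi_0}\ge w$ and $Y^2/\phi=w^2/\phi_0\ge w^2$. Hence (21) gives $w''\ge[3\psi'^2+M(w)]w$. It follows that $w$ is convex and increasing. Multiplying by $w'$ and integrating gives $w'\ge E(w)$, so
$$\chi\le\int_1^{w}\frac{dW}{E(W)}<\int_1^\infty\frac{dW}{E(W)} .\tag{22}$$
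Thus $W(\chi)$ is defined and $W\le w$. As $M$ is nondecreasing,
$$w''\ge\big[3\psi'^2+M(W)\big]w .\tag{23}$$

We can also use any available information on the expansion rate. Suppose that, up to the source,
$$\frac{Y'}{Y}\ge(1-\delta)\frac{W'}{W},\qquad 0<\delta\le1 .\tag{24}$$
This says that $aH$ is at most a fraction $\delta$ below its $\Lambda$CDM value at the same comoving distance. For $\delta=1$, it holds in every expanding universe.

Label the values at the source by the subscript $1$, and put
$$\bar\nu=\int_0^\chi\frac{d\chi}{W^2},\qquad L=\delta\,W_1E(W_1)\,\bar\nu_1,\qquad \ell=1-\frac{L}{1+L}\,\frac{\bar\nu}{\bar\nu_1}.$$
The derivative $d(1/W)/d\bar\nu=-E$ is nonincreasing. Therefore $1/W$ is concave in $\bar\nu$, and so is $W^{-\delta}$. Using (24) and then the tangent line at the source, we obtain
$$\frac YW\le\frac{Y_1}{W_1}\Big(\frac{W_1}W\Big)^{\delta}\le\frac{Y_1}{W_1}(1+L)\,\ell .\tag{25}$$

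The function $U=W\ell$ is positive up to the source and satisfies $U''=M(W)U$. Define $\hat w=w/U$ and $d\hat\chi=d\chi/U^2$. Equation (23) becomes
$$\frac{d^2\hat w}{d\hat\chi^2}=U^3\big[w''-M(W)w\big]\ge3\Big(\frac{d\psi}{d\hat\chi}\Big)^2\hat w .$$
This has the form (7), with $Y$ replaced by $Y/U$. The initial data and the length of the interval are
$$\hat w(0)=1,\qquad \hat h_0=\frac{L}{(1+L)\bar\nu_1},\qquad \hat\chi_1=(1+L)\bar\nu_1 .$$
By (25), $Y/U\le(1+L)Y_1/W_1$. Applying (17) gives
$$L\le\mathcal G\big(\psi_0,\ln[(1+L)Y_1/W_1]\big).$$
Let $\mathcal Y(L)$ be the least $Y\ge1$ with $\mathcal G(\psi_0,\ln Y)\ge L$, and put $\Gamma(L)=\mathcal Y(L)/(1+L)$. We arrive at the modified Mattig relation in the following form.

**Theorem 2.** *Under the assumptions above, for every ghost-free $f(\mathcal R)$, a source at the comoving distance that $\Lambda$CDM assigns to redshift $\bar z$ satisfies*
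$$1+z\ge(1+\bar z)\,\Gamma(L),\qquad r_0(z)\le\frac{r_\Lambda(\bar z)}{\Gamma(L)},\tag{26}$$
*where*
$$L=\delta\,(1+\bar z)E(1+\bar z)\int_1^{1+\bar z}\frac{dW}{W^2E(W)} .$$
*The particle horizon never exceeds that of the reference model.*

The last statement is (22). The known GR bound [4] corresponds to $\Gamma=1$. For $\psi_0\to0$, equation (15) gives the elementary version
$$1+z\ge(1+\bar z)\,(1+L)^{-(3-\sqrt6)/6},\qquad \frac{3-\sqrt6}6\simeq0.092 .$$

Because $z$ increases with $\chi$, (26) is also an upper envelope at fixed redshift. Any source with $1+z<(1+\bar z)\Gamma(L)$ is nearer than the $\Lambda$CDM source at $\bar z$. At small $\bar z$ we have $L\simeq\delta\bar z$, and for $\psi_0\to0$ equation (14) gives $\Gamma=1-3L/(e^4+3)+o(L)$. Letting first $F_0\to0$ and then $z\to0$, we find
$$\limsup\frac{r_0(z)}{r_\Lambda(z)}\le\frac{e^4+3}{e^4+3-3\delta}.\tag{27}$$

For $\delta=1$, this limit is attained whatever the density parameters. To see this, take dust and radiation only and use the control $c(\psi)$ of section 2.3. Add the term $c\mathcal M/h$ to $dh/d\psi$ in (18), where $\mathcal M=\kappa^2a^2(\rho+P)/(2\phi)-K\ge0$. This solves (21) and leaves $z(\psi)$ unchanged. The potential again follows from (20).

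For small $z$, equation (13) gives $x=O(\sqrt z)$ and $c<\sqrt3$, so $h\ge1$. Stopping at $\psi=1$ loses only $O(x^3)=o(z)$ in the length (19). On the remaining interval, $\mathcal M$ is bounded. It therefore changes $\ln h$ by $\int\mathcal M\,d\chi/h=O(z)$, and $\chi=(1+3e^{-4})z+o(z)$. For these solutions, $H_0/\tilde H_0=1-\tanh\psi_0/c(\psi_0)\to1$ as $\psi_0\to0$.

**Corollary.** *Fix any density parameters with $M(1)\ge0$, and take the supremum over all ghost-free potentials and expanding solutions. Letting first $F_0\to0$ and then $z\to0$,*
$$\sup\frac{r_0(z)}{r_\Lambda(z)}\longrightarrow1+3e^{-4}\simeq1.055 .$$

### 2.5 Values of the bound

Direct substitution in (8), with $\psi_0=0$ and $Y=e^N$, gives the following values.

| $x$ | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 | 0.6 |
|---|---|---|---|---|---|---|
| $Y-1$ | 0.0417 | 0.198 | 0.547 | 1.244 | 2.63 | 5.55 |
| $\mathcal G$ | 0.0438 | 0.208 | 0.577 | 1.323 | 2.84 | 6.15 |
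| $\mathcal G/(Y-1)$ | 1.050 | 1.049 | 1.053 | 1.063 | 1.081 | 1.109 |
| $\Gamma(\mathcal G)$ | 0.998 | 0.992 | 0.981 | 0.966 | 0.945 | 0.915 |

The ratio $\mathcal G/(Y-1)$ is the exact factor by which the hybrid theory can exceed the GR focusing bound. By (12), a value $\psi_0=0.006$, near the Cassini limit, raises $\mathcal G$ by about $0.6\%$ at $Y=2.24$.

As an example, take a flat universe with $\Omega_m=0.3$, $\Omega_r=0$, $\psi_0\to0$ and $\bar z=1$. Then $L\simeq1.45\,\delta$. Expansion alone gives $\Gamma\simeq0.964$. The area-distance near $z=0.93$ is therefore at most about $6\%$ above its $\Lambda$CDM value, for every $f$. If $aH$ is never more than $5\%$ below the reference value, the allowed excess near $z=1$ falls to about $0.5\%$.

## 3 Scalar-tensor representation of $f(R,\mathcal R)$ gravity

For a general Lagrangian, put $f_R=\partial f/\partial R$ and $F=\partial f/\partial\mathcal R$. The metric equation is [6]
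$$f_RR_{\mu\nu}+F\mathcal R_{\mu\nu}-\tfrac12fg_{\mu\nu}-(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)f_R=\kappa^2T_{\mu\nu}.$$
Equations (2), (5) and (6) remain valid with $\phi=f_R+F$. The action is (3), with two independent fields and a potential $V(\phi,F)$. Absence of ghosts requires $\phi>0$ and $F<0$ [6,19]. We include metric $f(R)$ gravity as the case $F\equiv0$, with the terms in $F$ omitted.

### 3.1 GDE for null vector fields

Write $f_R=e^{2\zeta}$ and $F=-f_R\tanh^2\psi$. The first two terms of (6) now add up to $3(\psi'^2+\zeta'^2\cosh^2\psi)$, and
$$Y=w\,e^{\zeta-\zeta_0}\,\frac{\cosh\psi_0}{\cosh\psi}.$$
Suppose that $f_R\ge f_{R0}/\lambda^2$ along the ray. Then $w\cosh\psi_0/\cosh\psi\le\lambda Y$, so (17) holds with $\lambda Y_1$ in place of $Y_1$. If also $\phi\le\phi_{\max}$, the proof of Theorem 2 applies with $\Omega_m$ and $\Omega_r$ divided by $\phi_{\max}$. It gives
$$\lambda(1+z)\ge(1+\bar z)\,\Gamma(L).$$

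There is also an optimal bound without any restriction on the variation of the fields. Put $x=1$ in the definitions of $b$, $q$ and $Q$, so that $m=6$. Define $\mathcal G_\infty(N)$ by
$$N=\ln b(s)-s,\qquad \mathcal G_\infty=\frac{q^2}Q,\qquad s\ge0 .$$
Then $dN/ds=q-1$ and $d\mathcal G_\infty/ds=6\mathcal G_\infty(q-1)/q$. Hence
$$\frac{d\mathcal G_\infty}{dN}=\frac{6\mathcal G_\infty}q=1+\mathcal G_\infty+\frac{3\mathcal G_\infty}{q^2},\qquad \mathcal G_\infty(0)=\frac12 .$$
Let $u=-\phi'/(2\phi)$. Along the beam, (6) gives $h'\ge3u^2-h^2$, while $N=\epsilon+\ln(Y_1/Y)$ obeys $N'=u-h$. The computation (16), with $u$ in place of $\psi'$, gives
$$h_0\chi_1\le\mathcal G_\infty(\ln Y_1).\tag{28}$$

This bound is approached in metric $f(R)$ gravity. In (18), replace $\psi$ by $-\frac12\ln\phi$. Take $c=q$ until $s=0$, and $c=1$ afterwards. On the second piece $h\propto1/\phi$, so its length is $1/(2h)$, with $h$ evaluated at the junction. This equals the remaining value $\mathcal G_\infty(0)/h$. Smoothing and reconstruction of $V(\phi)$ proceed as before.

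The two theories thus differ at low redshift. In $R+f(\mathcal R)$ gravity with $F_0\to0$, the largest distance is proportional to $z$. In the generalized theory, it tends to $1/(2\tilde H_0)$ as $z\to0$.

### 3.2 The maximum of the area-distance

Finally, take $K\le0$ and dust with $\Omega_m=\kappa^2\rho_{m0}/(3\phi_0\tilde H_0^2)>0$, together with any other matter obeying the NEC. In units $\tilde H_0=1$, the dust term in (6) is $\mu=\frac32\Omega_mw\sqrt{\phi_0/\phi}$. Therefore
$$h'\ge3u^2+\mu-h^2,\qquad \mu'=(h+u)\mu .$$
For $Z=h\mu^2$ we find
$$\frac{Z'}Z\ge\frac{3u^2}h+2u+h+\frac\mu h\ge\frac23h+\frac\mu h\ge\frac32Z^{1/5}.$$
The last step is the arithmetic-geometric mean inequality with weights $3/5$ and $2/5$, whose constant is $(10/9)^{3/5}(5/2)^{2/5}>3/2$. Thus $(Z^{-1/5})'\le-3/10$, and
$$\chi<\tfrac{10}3\big(\tfrac32\Omega_m\big)^{-2/5}<3\,\Omega_m^{-2/5}.$$
Since $\chi$ is bounded, $r_0(z)\to0$ as $z\to\infty$. We also have $r_0(0)=0$, which proves the last part of the following statement.

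**Theorem 3.** *In every ghost-free $f(R,\mathcal R)$ theory with matter obeying the NEC, twist-free null beams with $h_0>0$ satisfy (28), and this bound is optimal in that class. In a flat or open expanding universe with dust and $\tilde H_0>0$, every comoving distance is less than $3\Omega_m^{-2/5}/\tilde H_0$. If the expansion starts from $a=0$, then $r_0(z)$ attains a maximum at finite redshift.*

## 4 Conclusions

We have replaced the model-by-model integration of the null GDE in [8] by bounds valid for every ghost-free Lagrangian. The function (8) gives the exact limit on delayed focusing in $R+f(\mathcal R)$ gravity, without any assumption of symmetry. It yields the Mattig inequality (26) at all redshifts and the optimal low-redshift factor $1+3e^{-4}$. For $f(R,\mathcal R)$ gravity, the optimal focusing bound is (28). The peak of $r_0(z)$ observed in [8] is a general consequence of a finite particle horizon, which the presence of dust guarantees.

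Two limitations remain. First, (26) with $\delta=1$ is optimal in the flat vacuum case and in the low-redshift limit, but we have not found the exact supremum at finite redshift when matter is present. Second, the nearly extremal models pass through a stage in which $H$ almost vanishes, and we have imposed no stability condition beyond the absence of ghosts. Such conditions can only lower the attainable distances, as the parameter $\delta$ illustrates.

The inequalities can be tested without choosing a model. Given the present densities, $\tilde H_0$ and $F_0$, a measured distance that violates (26) would exclude every ghost-free FLRW model of $R+f(\mathcal R)$ gravity with matter obeying the NEC.
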